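# Program Repair for Hyperproperties: A Short Proof of the Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The repair problem asks whether transitions can be deleted from a Kripke structure so that a HyperLTL formula becomes true. Bonakdarpour and Finkbeiner classified its complexity by quantifier prefix for trees, acyclic graphs, and general graphs. We give a short proof of the whole classification that does not rely on known complexity results for HyperLTL model checking. The main idea is to use hard instances whose transitions can be protected by a fixed number of existential traces. For general graphs, a clique of constant size with one attached cycle suffices at every level of the exponential space hierarchy. The same constructions settle the ∃\*∀\* fragment, which was left open for acyclic and general graphs.

## 1 Introduction

*Information-flow policies* limit what an observer can learn about the secrets of a system. They compare executions with each other and are therefore *hyperproperties* [7]. The logic HyperLTL [6] expresses them by quantifying over traces. For example,

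$$\forall\pi.\forall\pi'.\ \Box(i_\pi\Leftrightarrow i_{\pi'})\Rightarrow\Box(o_\pi\Leftrightarrow o_{\pi'})$$

says that the public output $o$ is determined by the public input $i$. *Program repair* tries to enforce such a policy by deleting transitions.

The main result of Bonakdarpour and Finkbeiner [4] is a classification of the complexity of repair in the size of the system. The difficulty in the lower bounds is that a repair may delete the very traces that are supposed to check an encoding. For general graphs, the proof in [4] has two layers. It imports the lower bound for model checking [13]. It then makes an arbitrary structure immune to deletion, by numbering successors, adding states that generate all number sequences, and matching each sequence with a trace. For trees and acyclic graphs, it protects clauses with binary counters.

In this paper, we replace these constructions by direct ones and prove every entry of Table 1.

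| Fragment | Tree (Thms. 1–3) | Acyclic (Thms. 4–5) | General (Thms. 6–7) |
|---|---|---|---|
| E\* | L | NL | NL |
| A\* | L | NL | NP |
| EA\* | L | NL | in PSPACE |
| E\*A\* | L | NP † | PSPACE † |
| AE\* | P | $\Sigma^p_2$ | PSPACE |
| A\*E\* | NP | $\Sigma^p_2$ | PSPACE |
| (EA)$k$, $k\ge2$ | NP | $\Sigma^p_k$ | $(k-1)$-EXPSPACE |
| (AE)$k$, $k\ge2$ | NP | $\Sigma^p_{k+1}$ | $(k-1)$-EXPSPACE |
| HyperLTL | NP | in PSPACE | decidable, nonelementary |

**Table 1.** Complexity of repair, where $k$ counts quantifier alternations. A class name on its own denotes completeness. For the entries marked †, [4] gives only the upper bounds $\Sigma^p_2$ and PSPACE.

The upper bounds follow the known arguments and are included in full. The simplification lies in the lower bounds:

- **Trees.** Branches store tuples of numbers in unary. The formulas only test entries for equality, so no counters are needed.
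- **Acyclic graphs.** All clauses lie on a single line, which no repair can cut. A trace selects a clause by waiting, and two existential traces protect all the waiting choices.
- **General graphs.** The input lies on a single cycle, and only a constant number of transitions can be deleted. The formula simply lists them. One lemma then describes both counters and Turing machine computations.

*Organization.* Section 2 fixes notation, Section 3 illustrates the main idea, and Section 4 states the problem. Sections 5, 6, and 7 treat the three columns of Table 1. Section 8 credits earlier work, and Section 9 concludes.

## 2 Preliminaries

### 2.1 Kripke Structures

A *Kripke structure* $\mathcal K=\langle S,s_{init},\delta,L\rangle$ consists of a finite set of states, an initial state, a transition relation in which every state has a successor, and a labeling of states by sets of atomic propositions. A *trace* is the label sequence of an infinite path from $s_{init}$. Positions start at 0.

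The structure is *acyclic* if its only cycles are self-loops on states with no other successor. It is a *tree* if, apart from such self-loops on the leaves, it is a directed tree with root $s_{init}$.

### 2.2 The Temporal Logic HyperLTL

A HyperLTL formula is a prefix of trace quantifiers followed by an LTL formula over atoms $a_\pi$. The quantifiers range over the traces of the structure. The LTL formula reads the chosen traces synchronously, and $a_\pi$ means that $a$ currently holds on $\pi$. We write $\bigcirc,\mathcal U,\Diamond,\Box$ for next, until, eventually, and globally. For an LTL formula $\alpha$, the formula $\alpha_\pi$ has all atoms indexed by $\pi$.

The classes $\forall_0$ and $\exists_0$ consist of the quantifier-free formulas. A $\forall_{j+1}$ formula is a block of universal quantifiers followed by an $\exists_j$ formula, and dually. Blocks may be empty or filled with dummy quantifiers. Trace sets are nonempty, so the usual prenex rules apply: each class is closed under $\wedge$ and $\vee$, and negation exchanges $\forall_j$ with $\exists_j$.

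We use two standard facts about nondeterministic Büchi automata.

- **(B1)** Every LTL formula has an equivalent automaton. Nonemptiness can be decided by guessing a path to an accepting cycle while storing a constant number of states [16].
- **(B2)** An automaton with $s$ states over a fixed alphabet has a complement whose states are strings of length polynomial in $s$. Its initial states, accepting states, and transitions can be recognized in time polynomial in $s$ [12].

**Lemma 1.** *Fix a formula with one quantifier block. Given $\mathcal K$ and eventually constant traces for the free variables, the formula can be evaluated in polynomial time, and in NL if the block is existential.*

*Proof.* Negate the formula if the block is universal. Take the product of the automaton for its body with the given traces and with one copy of $\mathcal K$ per quantifier. This product has polynomial size. Test it for nonemptiness. ∎

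## 3 Motivating Example

Let the initial state $s$ have a self-loop and a transition to a state $m$ that lies on a separate cycle of length $n$. A trace $\rho$ that enters the cycle visits $m$ at positions $i,i+n,i+2n,\dots$, and every $i\ge1$ is possible. At such a visit, the formula

$$\bigcirc\big(\neg m_\rho\ \mathcal U\ (m_\rho\wedge\beta_\pi)\big)$$

says that $\beta$ holds on $\pi$ exactly $n$ steps later. By quantifying universally over $\rho$, a fixed formula can compare all positions of $\pi$ that are $n$ apart.

A repair could escape these comparisons by deleting a transition that leaves $s$. It cannot delete a transition of the cycle, because every state must keep a successor. So the two conjuncts $\exists\gamma.\Diamond(s_\gamma\wedge\bigcirc s_\gamma)$ and $\exists\gamma.\Diamond(s_\gamma\wedge\bigcirc m_\gamma)$ protect the whole structure, however large $n$ is.

## 4 Problem Statement

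A *substructure* of $\mathcal K$ is a Kripke structure obtained by replacing $\delta$ with a subset $\delta'\subseteq\delta$. In particular, every state keeps a successor. A *repair* for a closed formula $\varphi$ is a substructure that satisfies $\varphi$.

Following [4], PR[Fragment, Frame Type] is the problem of deciding whether a repair exists. Fragments are given by regular expressions over E and A. The fragments (EA)$k$ and (AE)$k$ have $k$ alternations, that is, prefixes $\exists_{k+1}$ and $\forall_{k+1}$.

The formula is fixed and the structure is the input. Completeness for a class means that every formula of the fragment gives a problem in the class, and some formula gives a hard one. Reductions use logarithmic space, and are first-order in the case of L.

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $j$-EXPSPACE allows space $\exp_j(p(n))$ for a polynomial $p$. Thus 0-EXPSPACE is PSPACE.

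## 5 Complexity of Repair for Trees

The traces of a substructure of a tree are those of its reachable leaves, and every nonempty set of leaves can be obtained. A repair therefore amounts to a nonempty set of leaves.

On a given set of leaves, a fixed formula can be evaluated in logarithmic space. Trace quantifiers loop over the leaves. Temporal operators loop over positions up to $|S|$, after which all traces are constant. The label at a position is found by walking from the leaf towards the root.

### 5.1 The E\*A\* Fragment

**Theorem 1.** *PR[E\*A\*, tree] is L-complete. Hardness holds for a single quantifier of either kind.*

*Proof.* Let there be $e$ existential quantifiers, adding a dummy one if $e=0$. A repair remains a repair when we keep only the leaves of its existential witnesses. It suffices to try all nonempty sets of at most $e$ leaves.

For the lower bound, deciding whether $s$ precedes $t$ on a directed line, given by its edges, is L-complete [8]. Add a self-loop at the end of the line. There is then just one trace and one substructure, so we can use $\Diamond(s_\pi\wedge\Diamond t_\pi)$ with either quantifier. ∎

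### 5.2 The AE\* Fragment

The next two reductions share an encoding. Let $T$ be a nonempty set of tuples of fixed arity over $\{1,\dots,n\}$. Below a common root, attach one branch of $n+1$ states for each tuple. If the $a$-th entry of the tuple is $i$, put the proposition $p^a$ at depth $i$.

A repair now selects a nonempty subset of $T$. We write $\pi[a]=\sigma[b]$ for $\Diamond(p^a_\pi\wedge p^b_\sigma)$, and $\pi[1]=1$ for $\bigcirc p^1_\pi$.

**Theorem 2.** *PR[AE\*, tree] is P-complete.*

*Proof.* Start with all leaves. Repeatedly discard a leaf that, as the value of the universal variable, has no existential witnesses among the remaining leaves. By induction, no leaf of any repair is discarded. The final set is a repair if it is nonempty.

For the lower bound, we reduce from the value problem for monotone circuits of fan-in two, which is P-complete [11]. Number the gates so that the output is gate 1, and assume that it is not an input. Let $T$ contain

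- $(g,g,g)$ for each true input $g$,
- $(g,h,h')$ for each gate $g=h\wedge h'$, and
- $(g,h,h)$ and $(g,h',h')$ for each gate $g=h\vee h'$.

The formula is

$$\forall\pi.\exists\sigma.\exists\sigma'.\exists\tau.\ \ \sigma[1]=\pi[2]\ \wedge\ \sigma'[1]=\pi[3]\ \wedge\ \tau[1]=1 .$$

If the output is true, select the tuples whose entries are all true gates. Conversely, induction along the circuit shows that every tuple in a repair starts with a true gate. One of these tuples starts with the output. ∎

### 5.3 The Full Logic

**Theorem 3.** *PR[HyperLTL, tree] is in NP, and it is NP-hard for the prefix $\forall\forall\exists$.*

*Proof.* For membership, guess the set of leaves and evaluate the formula.

For hardness, take a CNF with nonempty clauses $C_1,\dots,C_m$ and number its literals and their complements. For each literal $\ell$ in $C_i$, let $T$ contain $(i,\ (i\bmod m)+1,\ \ell,\ \bar\ell\,)$. The formula is

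$$\forall\pi.\forall\pi'.\exists\sigma.\ \ \sigma[1]=\pi[2]\ \wedge\ \neg(\pi[3]=\pi'[4]).$$

For a nonempty selection, the first conjunct says that every clause is represented. The second says that no two selected literals are complementary. Such a selection exists iff the CNF is satisfiable. ∎

Dummy quantifiers extend the lower bound to all remaining entries in the tree column.

## 6 Complexity of Repair for Acyclic Graphs

### 6.1 The Fragments E\*, A\*, and EA\*

**Theorem 4.** *PR[E\*, acyclic], PR[A\*, acyclic], and PR[EA\*, acyclic] are NL-complete.*

*Proof.* An existential formula has a repair iff it already holds in $\mathcal K$, so Lemma 1 applies.

A formula in A\* or EA\* with body $\psi$ has a repair iff $\mathcal K\models\exists\pi.\psi(\pi,\dots,\pi)$. Indeed, given a repair, take its existential witness, or any of its traces if there is no existential quantifier. Conversely, a path in an acyclic structure leaves each state in only one way, so it is the only path of some substructure. Lemma 1 applies again.

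For the lower bound, we reduce from $s$–$t$ reachability in directed acyclic graphs, which is NL-complete. Make $s$ initial, add self-loops to the sinks, and use $\Diamond t_\pi$ with either quantifier. ∎

### 6.2 Formulas with Quantifier Alternation

**Theorem 5.** *Let $k\ge1$. PR[(EA)$k$, acyclic] is $\Sigma^p_k$-complete, and PR[(AE)$k$, acyclic] is $\Sigma^p_{k+1}$-complete. The latter lower bound needs only one quantifier in the leading block.*

*Proof.* For the upper bounds, a path is determined by its first $|S|$ states. Guess the substructure, choose paths for the first $k$ blocks by alternation, and evaluate the last block with Lemma 1. This is a $\Sigma^p_{k+1}$ computation. If the first block is existential, it merges with the initial guess, which gives $\Sigma^p_k$.

For the lower bounds, let $j\ge0$ and consider

$$\Phi=\exists X_0\,\forall X_1\cdots Q_jX_j.\ \chi$$

over the variables $x_1,\dots,x_n$. Here $\chi$ is a CNF $C_1\wedge\dots\wedge C_m$ if $j$ is even, and its negation if $j$ is odd. Deciding $\Phi$ is $\Sigma^p_{j+1}$-complete [17].

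*The structure.* A *diamond* connects two junction states by two disjoint routes, whose first inner states are labeled $l$ and $r$. We concatenate three parts.

1. There are $m$ *delay diamonds*. The $l$-route has 2 transitions, and its inner state is also labeled $\mathit{short}$. The $r$-route has $2+2n$ transitions.
2. There are $n$ *variable diamonds*, with 2 transitions on each route. Both inner states of the $i$-th diamond are also labeled $q^h$, where $x_i\in X_h$. The $r$-route means that $x_i$ is true.
3. There is a *line* of $m$ segments with $2n$ states each, ending in a self-loop. State $2i-1$ of segment $c$ is labeled $\mathit{pos}$ if $x_i\in C_c$, and $\mathit{neg}$ if $\neg x_i\in C_c$.

A trace that takes $d$ long delay routes chooses $x_i$ at time $2m+2nd+2i-1$. It passes the place of $x_i$ in segment $c$ at time $2m+2n(d+c)+2i-1$.

Call a trace *late* if $d=m$, that is, if it satisfies $\Box\neg\mathit{short}$. While a late trace chooses $x_i$, a trace with $d<m$ passes the place of $x_i$ in clause $C_{m-d}$. Hence, for late traces $\pi_0,\dots,\pi_j$, the formula

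$$\mathit{sat}=\forall\rho.\ \Diamond\mathit{short}_\rho\Rightarrow\Diamond\bigvee_{h=0}^{j}\Big(q^h_{\pi_h}\wedge\big((\mathit{pos}_\rho\wedge r_{\pi_h})\vee(\mathit{neg}_\rho\wedge l_{\pi_h})\big)\Big)$$

says that all clauses hold when each $X_h$ is read from $\pi_h$.

*Protection.* Let

$$\mathit{pin}=\big(\exists\gamma.\Box(l_\gamma\Rightarrow q^0_\gamma)\big)\wedge\big(\exists\gamma'.\Box(r_{\gamma'}\Rightarrow q^0_{\gamma'})\big).$$

Only junctions have two successors. So a substructure satisfies $\mathit{pin}$ iff it keeps all transitions outside the diamonds of $X_0$. It then leaves a nonempty set $U$ of assignments to $X_0$, and $U$ can be any singleton.

*The formulas.* Let $\varphi$ be $\exists\pi_0\forall\pi_1\cdots Q_j\pi_j$, with these quantifiers restricted to late traces, followed by $\mathit{sat}$ for even $j$ and by $\neg\mathit{sat}$ for odd $j$. Under $\mathit{pin}$, it says that *some* assignment in $U$ makes the rest of $\Phi$ true.

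For $j\ge1$, obtain $\varphi'$ by deleting the quantifier on $\pi_0$ and writing $\pi_1$ for $\pi_0$. Under $\mathit{pin}$, it says that *every* assignment in $U$ does so.

Thus each of $\mathit{pin}\wedge\varphi$ and $\mathit{pin}\wedge\varphi'$ has a repair iff $\Phi$ is true. The quantifier on $\rho$ adds one alternation, and the quantifiers of $\mathit{pin}$ join an existential block. So the first formula lies in (EA)$(j+1)$. The second lies in (AE)$j$ and starts with a single universal quantifier. ∎

**Corollary 1.** *PR[HyperLTL, acyclic] is in PSPACE.*

## 7 Complexity of Repair for General Graphs

### 7.1 The Alternation-free Fragments

**Theorem 6.** *PR[E\*, general] is NL-complete, and PR[A\*, general] is NP-complete.*

*Proof.* For E\*, the proof of Theorem 4 applies unchanged. For membership of A\* in NP, guess the substructure and use Lemma 1.

For hardness, take a CNF with variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$. Create states $v_0,\dots,v_n=c_0,c_1,\dots,c_m$ and one state for each occurrence of a literal. Make $v_0$ initial and give $c_m$ a self-loop.

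- For each of the two literals of $x_i$, add a route from $v_{i-1}$ to $v_i$ through all its occurrences. On this route, every occurrence is followed by a fresh state labeled $h$.
- For each occurrence $o$ in $C_j$, add $c_{j-1}\to o\to c_j$.

Label $c_0$ by $\mathit{mid}$, the states $c_1,\dots,c_m$ by $\mathit{cl}$, and $c_m$ also by $\mathit{end}$. The formula is

$$\forall\pi.\ \neg\mathit{cl}_\pi\ \mathcal U\ \big(\mathit{mid}_\pi\wedge(\neg h_\pi\ \mathcal U\ \mathit{end}_\pi)\big).$$

As the formula is universal, we may assume that a repair keeps exactly one successor per state. Its only path reaches $c_m$, so it repeats no state before that. By the formula, it first follows one route for each variable. It then crosses each clause through an occurrence, which cannot lie on these routes. Making the literals of the chosen routes false therefore satisfies the CNF. Conversely, a satisfying assignment yields such a path, and hence a repair. ∎

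### 7.2 Formulas with Quantifier Alternation

**Theorem 7.** *Let $k\ge1$. PR[(EA)$k$, general] and PR[(AE)$k$, general] are $(k-1)$-EXPSPACE-complete. The latter lower bound needs only one quantifier in the leading block.*

*Proof of the upper bound.* We try all substructures $\mathcal K'$, reusing space. Start with an automaton for the body, negated if the last block is universal. Take its product with one copy of $\mathcal K'$ per variable of that block, and project these variables away. The result has polynomial size and recognizes the quantified subformula or its negation.

For each of the other $k$ blocks, complement, take the product, and project again. By (B2), all automata except the last have size $\exp_{k-1}(\mathrm{poly}(|S|))$ and can be written down. The states of the last automaton have length $\exp_{k-1}(\mathrm{poly}(|S|))$. We test it for emptiness on the fly by (B1) and apply Savitch's theorem. ∎

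For the lower bound, fix a deterministic one-tape machine $M$ that decides a $(k-1)$-EXPSPACE-complete language. Given an input $x$, choose $n\ge|x|+2$, polynomial in $|x|$, such that $M$ uses fewer than $\exp_{k-1}(n)$ cells. We assume that $M$ never moves off the left end of its tape and that halting configurations repeat forever.

We write configurations with the state attached to the scanned symbol. Let the alphabet $A$ contain these configuration symbols, including the blank $\sqcup$, as well as $\mathtt0$, $\mathtt1$, and a separator $\#$. Let $c_1\cdots c_{n-1}$ be the initial configuration, padded with blanks.

The structure $\mathcal K_x$ has two parts:

- a *clique* with self-loops on the set $A$, in which each state is labeled by its own letter and $\sqcup$ is initial;
- a *cycle* of $n$ states, labeled by the primed letters $\#',c_1',\dots,c_{n-1}'$.

Every clique state also has a transition to $\#'$. The traces are thus the words in $\sqcup A^\omega$ and in $\sqcup A^*(\#'c_1'\cdots c_{n-1}')^\omega$. All formulas below are independent of $x$.

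**Lemma 2.** *The only repair of $\mathcal K_x$ for the following formula is $\mathcal K_x$ itself:*

$$\mathit{pin}=\bigwedge_{a\in A,\ b\in A\cup\{\#'\}}\exists\gamma.\ \Diamond(a_\gamma\wedge\bigcirc b_\gamma).$$

*Proof.* The formula holds in $\mathcal K_x$ and demands every transition that leaves a clique state. Every cycle state has only one successor, which it must keep. ∎

From now on, we evaluate formulas in $\mathcal K_x$. A *ruler of step $N$* consists of a formula $R(\rho)$ and a quantifier-free formula $m_\rho$, the *mark*, with two properties:

- On each trace satisfying $R$, the mark holds exactly at $i,i+N,i+2N,\dots$ for some $i\ge1$.
- Every $i\ge1$ arises in this way.

A *rule* is a pair $(\alpha,\beta)$ of LTL formulas. For a ruler and a finite set of rules, define

$$
\begin{aligned}
\mathit{table}(\pi)=\Diamond\#_\pi\wedge\forall\rho.\ R(\rho)\Rightarrow\Big[\ &\Box\big((\#_\pi\wedge m_\rho)\Rightarrow\Box(\#_\pi\Leftrightarrow m_\rho)\big)\ \wedge\\
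&\bigwedge_{(\alpha,\beta)}\Box\Big(\#_\pi\Rightarrow\Box\big((m_\rho\wedge\alpha_\pi)\Rightarrow\bigcirc(\neg m_\rho\ \mathcal U\ (m_\rho\wedge\beta_\pi))\big)\Big)\Big].
\end{aligned}
$$

**Lemma 3.** *If $R$ is $\forall_j$, then $\mathit{table}$ is $\forall_{j+1}$. A trace satisfies $\mathit{table}$ iff, for some $i\ge1$,*

*(a) $\#$ occurs exactly at $i,i+N,i+2N,\dots$, and*

*(b) for every rule $(\alpha,\beta)$ and every $t\ge i$, if $\alpha$ holds at $t$, then $\beta$ holds at $t+N$.*

*Proof.* The formula $R$ occurs negatively under one universal quantifier, which gives the prefix.

Let $i$ be the first position of $\#$. We have $i\ge1$, since all traces start with $\sqcup$. Applying the first line to a trace $\rho$ with first mark $i$ gives (a). Conversely, (a) implies the first line, because two progressions of step $N$ agree from any common position on.

At a mark $t$ of $\rho$, the formula $\bigcirc(\neg m_\rho\,\mathcal U\,(m_\rho\wedge\beta_\pi))$ says that $\beta$ holds at $t+N$. Every $t\ge i$ is a mark of some $\rho$ satisfying $R$. So the second line, taken over all such $\rho$, is (b). ∎

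We apply Lemma 3 twice, first to a counter and then to $M$.

**Lemma 4.** *For every $j\ge0$, there is a ruler with a $\forall_j$ formula $R_j$ and a step $N_j\ge\exp_j(n)$.*

*Proof.* For $j=0$, take $R_0=\Diamond\#'_\rho$ and the mark $\#'_\rho$. The step is $n$.

For the induction, let $\mathit{carry}=\bigcirc(\mathtt1\,\mathcal U\,\#)$. Form $\mathit{table}$ from the $j$-th ruler and the four rules

$$(\mathtt0\wedge\mathit{carry},\ \mathtt1),\quad(\mathtt1\wedge\mathit{carry},\ \mathtt0),\quad(\mathtt0\wedge\neg\mathit{carry},\ \mathtt0),\quad(\mathtt1\wedge\neg\mathit{carry},\ \mathtt1).$$

They flip a bit iff all bits to its right in the same row are $\mathtt1$, which is binary increment. Take the new mark $m=\#\wedge\bigcirc(\mathtt0\,\mathcal U\,\#)$, and set

$$R_{j+1}(\pi)=\mathit{table}(\pi)\wedge(\neg\#_\pi\ \mathcal U\ m_\pi).$$

By Lemma 3, this formula is $\forall_{j+1}$. It holds exactly on the traces that consist of a nonempty $\#$-free prefix followed by

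$$(\#\mathtt0\cdots\mathtt{00}\ \ \#\mathtt0\cdots\mathtt{01}\ \ \cdots\ \ \#\mathtt1\cdots\mathtt{11})^\omega,$$

with rows of length $N_j$. The clique supplies such a trace for every positive prefix length. The marks are the starts of the zero rows, so $N_{j+1}=N_j2^{N_j-1}$. This is at least $2^{N_j}$, since $N_j\ge2$. ∎

*Proof of the lower bound in Theorem 7.* Let $N=N_{k-1}$. Write the run of $M$ on $x$ as $w=\#C_0\#C_1\cdots$, with configurations of length $N-1$.

The next content of a cell depends only on that cell and its neighbors. So there is a function $f:A^3\to A$, depending only on $M$, such that $f(a,b,c)$ occurs $N$ positions after the middle letter of every factor $abc$ of $w$. Form $\mathit{table}$ from the ruler $R_{k-1}$ and the rules

$$\big(a\wedge\bigcirc b\wedge\bigcirc\bigcirc c,\ \ \bigcirc f(a,b,c)\big)\qquad\text{for }a,b,c\in A.$$

To fix the first row, we copy the input from the unique trace $\sigma$ that enters the cycle at position 1:

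$$\mathit{init}(\pi)=\bigcirc\#_\pi\wedge\forall\sigma.\ \bigcirc\#'_\sigma\Rightarrow\bigcirc\bigcirc\Big(\big(\textstyle\bigvee_{a\neq\#}(a_\pi\wedge a'_\sigma)\big)\ \mathcal U\ \big(\#'_\sigma\wedge(\sqcup_\pi\ \mathcal U\ \#_\pi)\big)\Big).$$

This says that $\pi$ has a prefix in $\sqcup\,\#c_1\cdots c_{n-1}\sqcup^*\#$. Together with Lemma 3(a), it forces the prefix $\sqcup\,\#C_0\#$. Lemma 3(b) then determines all later letters, one after another. Hence $\sqcup w$ is the unique trace that satisfies $\mathit{table}\wedge\mathit{init}$.

Let $\mathit{acc}$ be the disjunction of the symbols that carry an accepting state. The formula

$$\varphi_M=\exists\pi.\ \mathit{table}(\pi)\wedge\mathit{init}(\pi)\wedge\Diamond\mathit{acc}_\pi$$

is $\exists_{k+1}$, and it holds in $\mathcal K_x$ iff $M$ accepts $x$.

By Lemma 2, $\mathit{pin}\wedge\varphi_M$ has a repair iff $M$ accepts $x$, and $\mathit{pin}\wedge\neg\varphi_M$ has a repair iff $M$ rejects $x$. The quantifiers of $\mathit{pin}$ join the first block of $\varphi_M$, or the second block of $\neg\varphi_M$. This gives a formula in (EA)$k$, and a formula in (AE)$k$ that starts with a single universal quantifier. Both problems are hard, because $(k-1)$-EXPSPACE is closed under complement. ∎

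The case $k=1$ gives all PSPACE entries in the general column. The space hierarchy theorem gives the last entry.

**Corollary 2.** *PR[HyperLTL, general] is decidable, but no elementary bound holds for all formulas.*

## 8 Related Work

The classification is due to Bonakdarpour and Finkbeiner [4], who build on their analysis of model checking for trees and acyclic graphs [3]. Our upper bounds for trees and acyclic graphs, and the lower bounds in Theorems 1 and 4, follow their arguments. The reductions in Theorems 2 and 3 are streamlined versions of their reductions from Horn satisfiability and 3SAT. Variable diamonds, and the use of the repair as an outermost existential quantifier, also come from [4]. The delay diamonds replace its separate clause paths and counters.

The automata construction in Theorem 7 is the standard *model checking* algorithm for HyperLTL [6, 10]. Measuring long distances with nested counters is Stockmeyer's *yardstick* method [15]. It was applied to quantified temporal logic by Sistla, Vardi, and Wolper [14], to HyperLTL by Rabe [13], and to strategic hyperproperties by Beutner and Finkbeiner [1]. Our contribution here is to run it on a structure with a constant number of deletable transitions, so that the passage from model checking to repair shrinks to Lemma 2.

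NP-hardness of *LTL repair* was known [2], and the gadget in Theorem 6 follows the two-commodity flow reduction of Even, Itai, and Shamir [9]. For *controller synthesis*, PSPACE-completeness of E\*A is shown in [5]. There, transitions can be protected by declaring them uncontrollable, which is not possible in repair.

## 9 Conclusion and Future Work

We have reproved the classification of HyperLTL repair by direct reductions. For acyclic and general graphs with alternation, the input is stored on transitions that cannot be deleted, and a fixed number of existential traces protects the choices needed to read it. This protection needs no universal quantifier. It therefore also answers the question of [4] about E\*A\*: repair is NP-complete on acyclic graphs and PSPACE-complete on general graphs.

For EA\* on general graphs we prove, like [4], only membership in PSPACE. A natural next step is to determine how few existential traces suffice for protection, and whether the method carries over to branching-time hyperlogics.
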